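\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title[Negativity of the Fermi Gas]{How Entangled Are Two Regions of a Fermi Gas?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the logarithmic negativity between two regions in the ground state of free fermions on $\Z^d$. For adjacent regions we prove, in every dimension, the asymptotic formula predicted by Calabrese, Cardy, and Tonni for $d=1$ and conjectured by Eisler and Zimbor\'as for $d=2$. For separated regions and $d\ge2$ we also find the leading term. Both formulas come from the streaks that the sharp edge of the Fermi sea creates in the kernel of the Fermi projection.
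\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The ground state of non-interacting fermions on $\Z^d$ is the simplest model of a metal. It is determined by an open subset $F$ of the torus $\T^d=(\R/2\pi\Z)^d$, the Fermi sea, through the Fermi projection $P=1_F(D)$ on $\ell^2(\Z^d)$. The kernel of $P$ is
$$P(x,y)=\frac{1}{(2\pi)^d}\int_F e^{i(x-y)\cdot\xi}\,d\xi .$$
For a finite set $U\subset\Z^d$, let $P_U$ be the matrix $(P(x,y))_{x,y\in U}$. The state of the particles in $U$ is the density matrix
\begin{equation}\label{E:rho}
\rho(P_U)=\det(1-P_U)\,\Lambda\big(P_U(1-P_U)^{-1}\big)
\end{equation}
on the Fock space $\mF_U=\bigoplus_k\bigwedge^k\ell^2(U)$. Here, $\Lambda(G)=\bigoplus_k\bigwedge^kG$.

\medskip

The entanglement of a region with its {\bf whole complement} is measured by the entropies of this state, and it is well understood. For a region of size $L$ they grow like $L^{d-1}\log L$. Gioev and Klich \cite{GK} derived the coefficient from a conjecture of Widom. That conjecture was proved by Sobolev \cite{So13} and extended to the R\'enyi entropies of the continuum gas in \cite{LSS}. Recent progress concerns sharp eigenvalue bounds \cite{KD} and external potentials \cite{DL,MZ}.

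\medskip

For {\bf two} disjoint finite sets $U$ and $V$, the joint state $\rho=\rho(P_{U\cup V})$ is mixed, and entropies no longer measure entanglement. The standard substitute is the logarithmic negativity \cite{VW,Pl}. We list the sites of $U$ before those of $V$, so that the occupation number basis identifies $\mF_{U\cup V}$ with $\mF_U\otimes\mF_V$. Then
\begin{equation}\label{E:neg}
\mE(U,V)=\log\|\rho^{T_V}\|_1,
\end{equation}
where $T_V$ is the transposition in the second factor and $\|\cdot\|_1$ is the trace norm.

\medskip

This article is concerned with {\bf the scaling problem for the negativity}: \emph{given disjoint sets $A,B\subset\R^d$, find the leading term, as $L\to\infty$, of}
$$\mE_L=\mE(A_L,B_L),\qquad A_L=LA\cap\Z^d,\quad B_L=LB\cap\Z^d.$$
For adjacent intervals in a critical chain of central charge $c$, Calabrese, Cardy, and Tonni \cite{CCT} predicted the growth $\frac c4\log L$ by the replica method. For adjacent regions of a two-dimensional Fermi gas, Eisler and Zimbor\'as \cite{EZ16} conjectured the growth $L\log L$, with a coefficient that depends only on $\partial F$ and the common boundary, and they tested it numerically. We know of no proof of either formula for the Fermi gas.

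\medskip

The results on entropies do not answer this question, because they describe the spectrum of a single matrix $P_U$. The operator $\rho^{T_V}$ is not of the form \eqref{E:rho}. It is a sum of two non-commuting operators of that form \cite{EZ15}, and this has led to upper and lower bounds for $\mE$ \cite{HW,EEZ}. Keeping one of the two summands gives the fermionic negativity $\mE^f$ of Shapourian, Shiozaki, and Ryu \cite{SSR}. Its scaling has been derived by replica and dimensional reduction arguments \cite{SSR,SR}.

\medskip

We prove both conjectured formulas, and their analog in every dimension, for $\mE$ and for $\mE^f$ (see Theorem~\ref{T:Main}). We also treat regions at a positive distance. For these, $\mE^f$ is asymptotic to $L^{d-1}$ times an explicit integral over the lines that meet both regions, and so is $\mE$ when $d\ge2$.

\medskip

The guiding idea comes from Nguyen's analysis of limited angle tomography \cite{Ng}. He considers a Fourier multiplier that is cut off sharply at the edge of a wedge. He discards the smooth part of the symbol, which is pseudolocal, and reduces each edge to a Heaviside model. The model acts along the lines normal to the edge, with an amplitude proportional to $1/t$ at distance $t$, and this is the streak artifact. The Fermi projection is a multiplier of the same kind. We show that its streaks carry the leading part of the negativity. In physics, the picture of a Fermi surface as a family of one-dimensional chiral modes is due to Swingle \cite{Sw}.

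\medskip

Section~\ref{S:Basic} collects the tools that we need and expresses the negativity through a determinant. The main theorem and its consequences are in Section~\ref{S:Main}. Section~\ref{S:Model} treats the Heaviside model and the reduction to it, and Section~\ref{S:Proof} completes the proof.

\section{Basic notions in operator theory and geometry}\label{S:Basic}

Throughout, $c$ and $C$ denote positive constants that do not depend on $L$ or on the other scales $\ell,r,R$. We identify a set with the operator of multiplication by its indicator when we write $1_U$.

\subsection{Singular values}
Let $s_j(T)$ be the singular values of a compact operator $T$, and let $\|T\|_2$ be its Hilbert--Schmidt norm. We put
$$\fs(T)=\sum_j s_j(T)^{1/2}.$$
This quantity is subadditive \cite{Mc}, and $\|T\|_1\le\fs(T)$ if $\|T\|\le1$. We also use Weyl's inequality
\begin{equation}\label{E:Weyl}
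|\det(1+T)|\le\prod_j\big(1+s_j(T)\big),
\end{equation}
and the formula of Helton and Howe \cite{HH}: if $S,T$ are bounded and $[S,T]$ is of trace class, then
\begin{equation}\label{E:HH}
\det\big(e^Se^Te^{-S}e^{-T}\big)=\exp\Tr[S,T].
\end{equation}

\subsection{Admissible sets}
We write $dS$ for the $(d-1)$-dimensional Hausdorff measure, $\partial^*G$ for the reduced boundary of $G$, and $N_r(\partial G)$ for the open $r$-neighborhood of $\partial G$.

\begin{defi}
A bounded open set $G$ in $\R^d$ or $\T^d$ is {\bf admissible} if $0<S(\partial G)<\infty$, $S(\partial G\setminus\partial^*G)=0$, and $S(\partial G\cap B(p,r))\ge cr^{d-1}$ for all $p\in\partial G$ and $0<r\le1$.
\end{defi}

Lipschitz domains are admissible. So is the square $\{\cos\xi_1+\cos\xi_2>0\}\subset\T^2$, whose corners touch each other.

Let $p\in\partial^*G$ have the outer normal $\nu$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, as $r\to0$ the sets $(G-p)/r$ converge in $L^1_{\rm loc}$ to $\{y\cdot\nu<0\}$, and their surface measures converge weakly to that of $\nu^\perp$. The lower density bound then gives, locally uniformly in $y$,
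\begin{equation}\label{E:dist}
r^{-1}\dist(p+ry,\partial G)\to|y\cdot\nu|.
\end{equation}

We will localize near $\partial G$ with the following partition of unity. Fix a continuous function $0\le\phi\le1$ that equals $1$ for $|y|\le2$ and $0$ for $|y|\ge3$. For $0<r\le1$, $x\in N_r(\partial G)$, and $p\in\partial G$, put
$$\kappa_r(x,p)=\frac{r^{d-1}\phi((x-p)/r)}{\int_{\partial G}\phi((x-p')/r)\,dS(p')}.$$
The denominator is at least $cr^{d-1}$. Hence,
\begin{equation}\label{E:kappa}
0\le\kappa_r\le C,\qquad\int_{\partial G}\kappa_r(x,p)\,dS(p)=r^{d-1}.
\end{equation}
For $p\in\partial^*G$, the function $\kappa_r(p+ry,p)$ converges, locally uniformly in $|y\cdot\nu|<1$, to $\kappa^p(y)=\phi(y)/\int_{\nu^\perp}\phi(y-y')\,dy'$. For bounded $f$, this limit satisfies
\begin{equation}\label{E:kappap}
\int_{|y\cdot\nu|<1}\kappa^p(y)f(y\cdot\nu)\,dy=\int_{-1}^1f(t)\,dt.
\end{equation}

\begin{lemma}\label{L:tube}
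Let $G$ be admissible. Then $|N_r(\partial G)|\le Cr$ for bounded $r$. Let $g_r$ be uniformly bounded measurable functions, and assume that $g_r(p+ry)\to g(p,y\cdot\nu(p))$ for all $p\in\partial^*G$ and all $y$, as $r\to0$ along a sequence. Then
$$\frac1r\int_{N_r(\partial G)}g_r\,dx\to\int_{\partial G}\int_{-1}^1g(p,t)\,dt\,dS(p).$$
\end{lemma}

\begin{proof}
By \eqref{E:kappa}, for $r\le1$ the left hand side equals
$$\int_{\partial G}\int_{|y|<3}(1_{N_r(\partial G)}\,g_r)(p+ry)\,\kappa_r(p+ry,p)\,dy\,dS(p).$$
Taking $g_r=1$ gives the first claim. The second follows from \eqref{E:dist}, \eqref{E:kappap}, and dominated convergence.
\end{proof}

\subsection{The partial transpose}\label{S:PT}
Let $F$ be admissible, and let $U,V\subset\Z^d$ be finite and disjoint. We write
$$M=P_{U\cup V},\qquad M_0=P_U\oplus P_V,\qquad K=1_VP1_U.$$
Thus $M-M_0=K+K^*$. We have $0<M<1$, since a nonzero trigonometric polynomial vanishes only on a null set.

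Let $c_x$ be the annihilation operators. Enumerate the Majorana operators $c_x+c_x^*$ and $i(c_x^*-c_x)$ as $\gamma_1,\gamma_2,\dots$, with those of $U$ first. For a set $S$ of indices, let $\gamma_S$ be the ordered product, and let $m(S)$ be the number of indices in $S$ that belong to $V$. We expand $\rho=\rho(M)=\sum_S\rho_S\gamma_S$ and define
$$O_\pm=\sum_S(\pm i)^{m(S)}\rho_S\,\gamma_S,\qquad\mE^f(U,V)=\log\|O_+\|_1.$$
This is the {\bf fermionic negativity} of \cite{SSR}. Finally, for $z_1=1+a$ and $z_2=1+b$, let
\begin{equation}\label{E:Delta}
\Delta(z_1,z_2)=\frac{\det\big(1+(a1_U+b1_V)M\big)}{\det\big(1+(a1_U+b1_V)M_0\big)}.
\end{equation}
We consider $\Delta$ on $\bH\times\bH$, where $\bH=\{z:\re(e^{-i\pi/4}z)>0\}$.

\begin{prop}\label{P:PT}
The following hold, with constants that do not depend on $U$ and $V$.
\begin{itemize}
\item[a)] $|\mE-\mE^f|\le\frac12\log2$.
\item[b)] We have
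\begin{equation}\label{E:formula}
\mE^f=\frac1\pi\int_0^\pi\log\Big|\Delta\Big(i\tan\frac\theta2,\ i\cot\frac\theta2\Big)\Big|\,d\theta.
\end{equation}
The integrand is bounded in absolute value by $C(\sin\theta)^{-1/2}\,\fs(K)$.
\item[c)] $\Delta$ is holomorphic and has no zeros on $\bH\times\bH$. On each compact subset, $\big|\log|\Delta|\big|\le C\,\fs(K)$.
\end{itemize}
\end{prop}

The decomposition \eqref{E:EZ} below is from \cite{EZ15}, and the resulting upper bound for $\mE$ is from \cite{HW,EEZ}. We need the matching lower bound as well. The numerator of $\Delta$ is the joint generating function of the particle numbers in $U$ and $V$. So \eqref{E:formula} is an analog, for the negativity, of the formula of Klich and Levitov \cite{KL} for the entropy.

\begin{proof}
\noindent{\bf Proof of a).} Let $\Pi_U$ and $\Pi_V$ be the parity operators. On $\mF_U\otimes\mF_V$, the Majorana operators of $U$ have the form $\alpha_k\otimes1$, and those of $V$ have the form $\Pi_U\otimes\beta_k$. The transposes $\beta_k^T$ are self-adjoint and satisfy the same Clifford relations as the $\beta_k$. Since the irreducible representation is unique, there is a unitary $u$ with $u\beta_k^Tu^*=\beta_k$ for all $k$.

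Transposition reverses the order of a product. Therefore, $\rho^{T_V}$ is conjugate by $1\otimes u$ to
\begin{equation}\label{E:EZ}
\tilde\rho=\sum_S(-1)^{m(S)(m(S)-1)/2}\rho_S\,\gamma_S=\frac{1-i}2\,O_++\frac{1+i}2\,O_-.
\end{equation}
We have $O_-=\Pi_VO_+\Pi_V$. Hence \eqref{E:EZ} can be inverted:
$$O_+=\frac{1+i}2\,\tilde\rho+\frac{1-i}2\,\Pi_V\tilde\rho\,\Pi_V.$$
The two identities give $\|\tilde\rho\|_1\le\sqrt2\,\|O_+\|_1$ and $\|O_+\|_1\le\sqrt2\,\|\tilde\rho\|_1$.

\medskip

\noindent{\bf Proof of b).} For a Hermitian matrix $0<M'<1$, the traces $\Tr(\rho(M')\gamma_S)$ are given by Wick's rule. That is, they vanish for odd $|S|$, and otherwise they are the Pfaffians of the two-point functions, which are determined by
$$\Tr\big(\rho(M')[c_x^*,c_y]\big)=(2M'-1)(y,x),\qquad\Tr\big(\rho(M')c_xc_y\big)=\Tr\big(\rho(M')c_x^*c_y^*\big)=0.$$
By analytic continuation, this remains true for every complex matrix $M'$ such that $1-M'$ is invertible. Put
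$$\Gamma=2M-1,\qquad W=1_U+i1_V,\qquad\sigma=W^2=1_U-1_V,\qquad M_+=\tfrac12(1+W\Gamma W).$$
The matrix $1-M_+=\frac12W(\sigma-\Gamma)W$ is invertible, because the Hermitian matrix $\sigma-\Gamma$ has one positive definite and one negative definite diagonal block. Passing from $M$ to $M_+$ multiplies the Pfaffian for $S$ by $i^{m(S)}$. Since also $\Tr(O_+\gamma_S)=i^{m(S)}\Tr(\rho\gamma_S)$, we conclude that $O_+=\rho(M_+)$.

As $\Pi_V=\Lambda(\sigma)$, we get
$$O_+\Pi_V=\det(1-M_+)\,\Lambda(G),\qquad G=(1-M_+)^{-1}M_+\sigma.$$
This operator is self-adjoint, since $O_+^*=O_-=\Pi_VO_+\Pi_V$. Looking at the sectors with zero and one particle, we see that $G$ is Hermitian. If $g_j$ are its eigenvalues, then
$$\|O_+\|_1=|\det(1-M_+)|\prod_j(1+|g_j|).$$
For real $g$ one has $\log(1+|g|)=\frac2\pi\int_0^{\pi/2}\log|1+ig\tan\varphi|\,d\varphi$. Therefore,
$$\mE^f=\frac2\pi\int_0^{\pi/2}\log\big|\det(1-M_++i\tan\varphi\,M_+\sigma)\big|\,d\varphi.$$
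The matrix in this formula equals $(2\cos\varphi)^{-1}W(\sigma e^{2i\varphi\sigma}-\Gamma)We^{-i\varphi\sigma}$, and $\int_0^{\pi/2}\log(2\cos\varphi)\,d\varphi=0$. With $\theta=2\varphi$, we obtain
$$\mE^f=\frac1\pi\int_0^\pi\log|\det H_\theta|\,d\theta,\qquad H_\theta=\Gamma-\sigma\cos\theta-i\sin\theta.$$

Let $H_\theta^0$ be defined in the same way with $M_0$ in place of $M$. Its eigenvalues have the form $\lambda-e^{i\theta}$ or $\lambda+e^{-i\theta}$, with $\lambda\in(-1,1)$ independent of $\theta$. Hence, $\int_0^\pi\log|\det H^0_\theta|\,d\theta=0$. For $z_1=i\tan\frac\theta2$ and $z_2=i\cot\frac\theta2$, we have $a=-2/(1+e^{i\theta})$ and $b=-2/(1-e^{-i\theta})$, so that
$$H_\theta=-\big[(1+e^{i\theta})1_U+(1-e^{-i\theta})1_V\big]\big[1+(a1_U+b1_V)M\big].$$
The same identity holds for $H_\theta^0$ and $M_0$. Thus $\Delta=\det H_\theta/\det H_\theta^0$, which proves \eqref{E:formula}.

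The inverses of $H_\theta$ and $H_\theta^0$ have norm at most $1/\sin\theta$, and $H_\theta-H_\theta^0=2(K+K^*)$. Applying \eqref{E:Weyl} to both $\Delta$ and $1/\Delta$, we get
$$\big|\log|\Delta|\big|\le2\sum_j\log\Big(1+\frac{2s_j(K)}{\sin\theta}\Big)\le C(\sin\theta)^{-1/2}\,\fs(K).$$

\medskip

\noindent{\bf Proof of c).} Let $\Phi=z_11_U+z_21_V$, and let $M'$ be $M$ or $M_0$. Put
$$T=1-M'+M'^{1/2}\,\Phi\,M'^{1/2}.$$
For $(z_1,z_2)$ in a compact subset of $\bH\times\bH$, we have $\re(e^{-i\pi/4}T)\ge c$. Hence $1+(\Phi-1)M'$ has the uniformly bounded inverse $1-(\Phi-1)M'^{1/2}T^{-1}M'^{1/2}$. Applying \eqref{E:Weyl} as above gives $|\log|\Delta||\le C\|K\|_1\le C\,\fs(K)$.
\end{proof}

\section{The main theorem, its interpretation, and the plan of the proof}\label{S:Main}

We denote by $n=n(p)$ the outer normal of $F$ at $p\in\partial^*F$, and by $\nu$ the outer normal of $B$. Let us define
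\begin{align*}
\mJ&=\frac1{8(2\pi)^{d-1}}\int_{\partial F}\int_{\partial A\cap\partial B}|n(p)\cdot\nu(q)|\,dS(q)\,dS(p),\\
\mI&=\frac1{8(2\pi)^{d-1}}\int_{\partial F}\int_A\int_\R\frac{1_B(x+t\,n(p))}{t^2}\,dt\,dx\,dS(p).
\end{align*}
We also write $\mE_L^f=\mE^f(A_L,B_L)$.

\begin{theorem}\label{T:Main}
Let $d\ge1$. Let $F\subset\T^d$ and $A,B\subset\R^d$ be admissible, with $A\cap B=\emptyset$. Then, as $L\to\infty$:
\begin{itemize}
\item[a)] We have
$$\mE_L=\mJ\,L^{d-1}\log L+o(L^{d-1}\log L),$$
and the same formula holds for $\mE_L^f$.
\item[b)] If $\dist(A,B)>0$, then
$$\mE_L^f=\mI\,L^{d-1}+o(L^{d-1}).$$
For $d\ge2$, the same formula holds for $\mE_L$.
\end{itemize}
\end{theorem}

\begin{rem}
Two finer questions are not settled here. For $d=1$, part b) and Proposition~\ref{P:PT}~a) determine $\mE_L$ only up to $\frac12\log2+o(1)$. If the closures of $A$ and $B$ meet in a nonempty set of zero surface measure, we obtain only $\mE_L=o(L^{d-1}\log L)$.
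\end{rem}

\subsection{Adjacent regions}
Let $d=1$, let $F$ be an arc, and let $A,B$ be intervals with a common end point. Then $\mJ=\frac14$. By the Jordan--Wigner transformation, $\mE_L$ is the negativity of two adjacent blocks of the XX spin chain. We obtain
$$\mE_L\sim\tfrac14\log L,$$
which is the prediction of \cite{CCT} for $c=1$.

For $d=2$, part a) is the conjecture of \cite{EZ16}. For instance, take the half-filled square lattice, $F=\{\cos\xi_1+\cos\xi_2>0\}$, and two axis-parallel unit squares with a common side. Then $\mE_L\sim\frac14L\log L$. Only the {\bf common} boundary enters $\mJ$. The entanglement of $A\cup B$ with the rest of the lattice has the same order of magnitude, but it does not affect the leading term.

\subsection{Separated regions}
The integral $\mI$ counts the pairs of points, one in $A$ and one in $B$, that lie on a line {\bf normal to the Fermi surface}. The weight $t^{-2}$ is the square of the streak amplitude. If $F$ is a ball of radius $k<\pi$, all directions occur, and
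$$\mI=\frac14\Big(\frac k{2\pi}\Big)^{d-1}\int_A\int_B\frac{dy\,dx}{|x-y|^{d+1}}.$$
For $d\ge2$, the negativity of any two separated regions then grows like $L^{d-1}$, although their distance grows like $L$.

For the half-filled square lattice, only the two diagonal directions occur. In this case $\mE_L$ is of order $L$ if some diagonal line meets both $A$ and $B$, and it is $o(L)$ otherwise.

\subsection{Main ideas and plan of the proof}
By Proposition~\ref{P:PT}, it suffices to find the asymptotics of $\Delta$ for $z_1,z_2$ near $1$, together with a bound for $\fs(K)$. Following the scheme of \cite{Ng}, we split $P$ into a smooth part and an edge part. The smooth part has short range and does not connect the two regions. The edge part is reduced to the Heaviside multiplier on each line normal to $\partial F$. For this model, $\log\Delta$ is {\bf exactly} a multiple of $\log z_1\log z_2$. These steps are carried out in Section~\ref{S:Model}. In Section~\ref{S:Proof}, we add up the contributions of all distances from $B$ and integrate in $\theta$.

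\section{Model operators}\label{S:Model}

In this section $|a|,|b|\le\frac14$, and we abbreviate
$$\beta=\log z_1\,\log z_2=\log(1+a)\log(1+b).$$
Let $P,Q_1,Q_2$ be orthogonal projections on a Hilbert space, with $Q_1Q_2=0$. We define
$$K=Q_2PQ_1,\qquad R_1=(1+aQ_1PQ_1)^{-1},\qquad R_2=(1+bQ_2PQ_2)^{-1},$$
and
$$X=\log(1-ab\,K^*R_2KR_1)=K^*Z,\qquad Z=-\sum_{k\ge1}\frac{(ab)^k}k\,R_2KR_1\,(K^*R_2KR_1)^{k-1}.$$
For $Q_1=1_U$ and $Q_2=1_V$, taking the Schur complement in \eqref{E:Delta} gives
\begin{equation}\label{E:DX}
\Delta(z_1,z_2)=\exp\Tr X.
\end{equation}

The operators $X$ and $Z$ are power series in $P,Q_1,Q_2$, and the terms of degree $k$ have coefficients of exponentially small total size. This has two consequences. First, $X$ is uniformly bounded, and it converges strongly whenever the three projections do. Second, let $\chi$ commute with $Q_1$ and $Q_2$, and assume that $\chi Q_2=0$ and $\chi w=w$. Since $Z=Q_2Z$, we have $Zw=[Z,\chi]w$, and likewise for $K$. Therefore,
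\begin{equation}\label{E:comm}
\|Kw\|_2+\|Zw\|_2\le C\,\|w\|\,\|[P,\chi]\|_2.
\end{equation}

\subsection{The Heaviside model}
Let $P_0$ be the projection of $L^2(\R)$ onto the negative frequencies. Its kernel is
\begin{equation}\label{E:streak}
P_0(t,s)=\frac12\,\delta(t-s)+\mathrm{p.v.}\,\frac1{2\pi i\,(t-s)}.
\end{equation}
The second term is the streak. For disjoint sets $I,J\subset\R$, let $X(I,J)$ be the operator $X$ built from $P_0,1_I,1_J$.

\begin{prop}\label{P:line}
\begin{itemize}
\item[a)] If $I,J$ are bounded measurable sets at a positive distance, then
$$\Tr X(I,J)=-\frac\beta{4\pi^2}\int_I\int_J\frac{ds\,dt}{(t-s)^2}.$$
\item[b)] Let $I,J$ be the two open half-lines with the end point $t_0$, in either order. Let $w$ be a bounded real function with compact support in $I$. Then
$$\Tr\big(wX(I,J)w\big)=-\frac\beta{4\pi^2}\int\frac{w(t)^2}{|t-t_0|}\,dt.$$
\end{itemize}
\end{prop}

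Part a) uses the factorization argument from Widom's proof of the strong Szeg\H{o} theorem \cite{Wi}. Part b) uses the Mellin transform, as in \cite{LW}.

\begin{proof}
\noindent{\bf Proof of a).} Write $T(u)=P_0uP_0$, acting on the range of $P_0$. Let $f,g\in C_0^\infty(\R)$ have disjoint supports. We split $f=f_++f_-$ and $g=g_++g_-$ into their parts of positive and negative frequency, which are bounded. We have $T(uv)=T(u)T(v)$ if $u$ has only nonnegative frequencies or $v$ has only nonpositive ones. Hence $T(e^f)=e^{T(f_+)}e^{T(f_-)}$, and
$$T(e^f)^{-1}T(e^{f+g})T(e^g)^{-1}=e^{-T(f_-)}e^{T(g_+)}e^{T(f_-)}e^{-T(g_+)}.$$
Since $fg=0$,
$$[T(g_+),T(f_-)]=P_0f(1-P_0)gP_0=-P_0fP_0gP_0.$$
This is of trace class, because $fP_0g$ has a smooth compactly supported kernel. Put $u=e^f-1$ and $v=e^g-1$, so that $e^{f+g}=1+u+v$. From \eqref{E:HH} and \eqref{E:streak}, we obtain
\begin{multline}\label{E:smooth}
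\det\Big(1-(1+T(u))^{-1}P_0uP_0vP_0\,(1+T(v))^{-1}\Big)\\=\exp\Big(-\frac1{4\pi^2}\iint\frac{f(t)g(s)}{(t-s)^2}\,ds\,dt\Big).
\end{multline}

Now take $f=f_k\log z_1$ and $g=g_k\log z_2$. Here $0\le f_k,g_k\le1$ are smooth, converge almost everywhere to $1_I,1_J$, and are supported in fixed bounded sets $I',J'$ at a positive distance. Then $|u|,|v|\le\frac13$, so the inverses in \eqref{E:smooth} and their adjoints converge strongly. Since $1_{I'}P_01_{J'}$ is of trace class, $uP_0v$ converges in trace norm. So \eqref{E:smooth} holds for $u=a1_I$ and $v=b1_J$.

For these functions, $(1+T(u))^{-1}P_01_I=P_01_IR_1$ and $1_JP_0(1+T(v))^{-1}=R_21_JP_0$. By cyclicity, the left hand side of \eqref{E:smooth} equals
$$\det(1-ab\,K^*R_2KR_1)=\exp\Tr X(I,J).$$
Both exponents are continuous in $(a,b)$ and vanish at the origin, so they are equal.

\medskip

\noindent{\bf Proof of b).} Let $P_I=1_IP_01_I$ and $P_J=1_JP_01_J$. Since $1_I+1_J=1$, we have $K^*K=P_I-P_I^2$ and $P_JK=K(1-P_I)$. Thus $X=h(P_I)$, where
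$$h(r)=\log\frac{1+ar+b(1-r)}{(1+ar)(1+b(1-r))}.$$
The substitution $|t-t_0|=e^y$ turns $P_I$ into the convolution with
$$\frac12\,\delta(y)\pm\mathrm{p.v.}\,\frac1{4\pi i\sinh(y/2)}.$$
This is the Fourier multiplier $r(\tau)=\frac12(1\mp\tanh\pi\tau)$, and $|r'|=2\pi r(1-r)$. The operator $wXw$ is of trace class by \eqref{E:comm}. Therefore,
$$\Tr(wXw)=\int\frac{w(t)^2\,dt}{|t-t_0|}\cdot\frac1{2\pi}\int_\R h(r(\tau))\,d\tau=\int\frac{w(t)^2\,dt}{|t-t_0|}\cdot\frac1{4\pi^2}\int_0^1\frac{h(r)\,dr}{r(1-r)}.$$
The last integral vanishes when $a=0$ or $b=0$. Its mixed derivative in $a$ and $b$ is
$$-\int_0^1\frac{dr}{(1+ar+b(1-r))^2}=-\frac1{(1+a)(1+b)}.$$
Hence it equals $-\beta$.
\end{proof}

\subsection{The smooth part and the edge part}
From now on, $P=1_F(D)$ again, and $\hat w(\xi)=\sum_xw(x)e^{-ix\cdot\xi}$. The next lemma is a lattice version of estimates of the type proved in \cite{So14}.

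\begin{lemma}\label{L:split}
For each $\ell\ge1$ there is a decomposition $P=P^\ell+m_\ell(D)$ such that $P^\ell(x,y)=0$ for $|x-y|\ge\ell$, and
\begin{equation}\label{E:m}
|m_\ell(\xi)|\le C\big(1+\ell\dist(\xi,\partial F)\big)^{-4}.
\end{equation}
If $Y\subset\Z^d$ has diameter at most $C_0\ell$, then $\fs(m_\ell(D)1_Y)\le C\ell^{d-1}$, where $C$ depends on $C_0$.
\end{lemma}

\begin{proof}
Fix a function $\psi\in C_0^\infty(\{|x|<1\})$ with $\psi(0)=1$, and put $P^\ell(x,y)=\psi((x-y)/\ell)P(x,y)$. The symbol of $P^\ell$ is the convolution of the periodic function $1_F$ with $\ell^d\eta(\ell\,\cdot)$, where $\eta$ is a Schwartz function of integral one. Since $1_F$ is constant on the ball of radius $\dist(\xi,\partial F)$ around $\xi$, we get \eqref{E:m}.

Divide $\T^d$ into cubes $\Omega$ whose side is comparable to $1/\ell$, and pick $x_Y\in Y$ and $\xi_\Omega\in\Omega$. Up to unitary factors and a constant, $1_\Omega(D)1_Y$ is the operator from $\ell^2(Y)$ to $L^2(\Omega)$ with the kernel $e^{-i(x-x_Y)\cdot(\xi-\xi_\Omega)}$. The Taylor series writes it as a sum of rank one operators of norm at most $C^{|\alpha|+1}/\alpha!$, where $\alpha\in\Z_+^d$. Hence, $\fs(1_\Omega(D)1_Y)\le C$.

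By Lemma~\ref{L:tube}, at most $C2^k\ell^{d-1}$ cubes lie within distance $2^k/\ell$ of $\partial F$. Therefore,
$$\fs(m_\ell(D)1_Y)\le C\sum_\Omega\sup_\Omega|m_\ell|^{1/2}\le C\sum_{k\ge0}2^k\ell^{d-1}2^{-2k}\le C\ell^{d-1}.\qedhere$$
\end{proof}

\subsection{Reduction to the model}
Let $U,V\subset\Z^d$ be finite and disjoint, and let $X$ be built from $P,1_U,1_V$. A {\bf window} of scale $\ell\ge1$ and center $x_0\in\R^d$ is a real function $w$ on $\Z^d$ such that
$$|w|\le C,\qquad\supp w\subset U\cap B(x_0,C\ell),\qquad\dist(\supp w,V)\ge c\ell.$$
The {\bf rescaling} of a function $f$ on $\Z^d$ is the function $\tilde f$ on $\R^d$ that equals $f(x)$ on the cell $\ell^{-1}(x-x_0+[0,1)^d)$.

For a unit vector $n$ and $y\in n^\perp$, we use the subscript $n,y$ for the restriction of a set or a function to the line $t\mapsto y+tn$.

\begin{prop}\label{P:local}
Every window satisfies $|\Tr(wXw)|\le C\ell^{d-1}$. Consider a sequence of data $(U,V,w,x_0,\ell)$ with $\ell\to\infty$ and fixed constants $c,C$. Assume that the rescalings of $1_U,1_V,w$ converge in $L^2_{\rm loc}$ to $1_{A'},1_{B'},w'$. Then
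\begin{equation}\label{E:local}
\frac{\Tr(wXw)}{\ell^{d-1}}\to\frac1{(2\pi)^{d-1}}\int_{\partial F}\int_{n^\perp}\Tr\big(w'_{n,y}\,X(A'_{n,y},B'_{n,y})\,w'_{n,y}\big)\,dy\,dS(p),
\end{equation}
where $n=n(p)$.
\end{prop}

\begin{proof}
\noindent{\bf The upper bound.} Let $\chi(x)=\big(1-\dist(x,\supp w)/(c\ell)\big)_+$. By Lemma~\ref{L:tube}, the symmetric difference of $F$ and $F+\zeta$ has measure at most $C|\zeta|$. Computing the commutator in the Fourier representation, we get
$$\|[P,\chi]\|_2^2\le C\int_{\T^d}|\zeta|\,|\hat\chi(\zeta)|^2\,d\zeta\le C\|\chi\|_{\ell^2}\|\nabla\chi\|_{\ell^2}\le C\ell^{d-1},$$
where $\nabla$ is the lattice gradient. By \eqref{E:comm},
\begin{equation}\label{E:HS}
\|Kw\|_2^2+\|Zw\|_2^2\le C\ell^{d-1}.
\end{equation}
Since $wXw=(Kw)^*(Zw)$, the first claim follows.

\medskip

\noindent{\bf Frequencies away from the edge.} Put $w_\xi(x)=w(x)e^{ix\cdot\xi}$. By Parseval's identity,
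\begin{equation}\label{E:frame}
\Tr(wXw)=\frac1{(2\pi)^d}\int_{\T^d}\langle Xw_\xi,w_\xi\rangle\,d\xi=\frac1{(2\pi)^d}\int_{\T^d}\langle Zw_\xi,Kw_\xi\rangle\,d\xi,
\end{equation}
and $(2\pi)^{-d}\int\|Zw_\xi\|^2d\xi=\|Zw\|_2^2$. Fix $R\ge1$, and let $N=N_{R/\ell}(\partial F)$. For large $\ell$, Lemma~\ref{L:split} gives $Kw=1_V\,m(D)w$ with $m=m_{c\ell}$. Hence,
$$\|Kw_\xi\|^2\le C\int_{\T^d}|m(\eta)|^2\,|\hat w(\eta-\xi)|^2\,d\eta.$$
If $\xi\notin N$, then $\dist(\eta,\partial F)\ge R/2\ell$ or $|\eta-\xi|\ge R/2\ell$. By \eqref{E:m} and Lemma~\ref{L:tube}, the integral of $|m|^2$ over $\T^d$ is at most $C/\ell$, and its integral over the first of these two sets is at most $C/(R\ell)$. Therefore,
\begin{equation}\label{E:tail}
\ell^{1-d}\int_{\T^d\setminus N}\|Kw_\xi\|^2\,d\xi\le\frac CR+\frac C{\ell^d}\int_{|\zeta|\ge R/2\ell}|\hat w(\zeta)|^2\,d\zeta.
\end{equation}
The functions $\ell^{-d}|\hat w(\cdot/\ell)|$ converge locally uniformly to $|\widehat{w'}|$, and $\ell^{-d}\|w\|_{\ell^2}^2\to\|w'\|_{L^2}^2$. So the last term in \eqref{E:tail} tends to $C\int_{|\zeta|\ge R/2}|\widehat{w'}|^2$.

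By the Cauchy--Schwarz inequality and \eqref{E:HS}, the set $\T^d\setminus N$ contributes at most $(\epsilon(R)+o(1))\ell^{d-1}$ to \eqref{E:frame}. Here, $\epsilon(R)\to0$ as $R\to\infty$.

\medskip

\noindent{\bf Frequencies at the edge.} Let $p\in\partial^*F$, $\eta\in\R^d$, $\xi=p+\eta/\ell$, and $\lambda=\eta\cdot n$. Conjugation by $e^{ix\cdot\xi}$ fixes $1_U$ and $1_V$, and it replaces $P$ by $1_F(\xi+D)$.

The map $\iota f=\ell^{d/2}\tilde f$ is an isometry from $\ell^2(\Z^d)$ into $L^2(\R^d)$. The operators $\iota\iota^*$, $\iota1_U\iota^*$, $\iota1_V\iota^*$ converge strongly to $1$, $1_{A'}$, $1_{B'}$. We claim that, strongly,
\begin{equation}\label{E:blow}
\iota\,1_F(\xi+D)\,\iota^*\to P_{n,\lambda}:=1_{(-\infty,0)}(\lambda+n\cdot D).
\end{equation}
Indeed, let $g\in L^2(\R^d)$ have its spectrum in a fixed ball, and put $g^\ell(x)=\ell^{-d/2}g((x-x_0)/\ell)$. Then $\|\iota g^\ell-g\|\le C\ell^{-1}\|g\|$, and
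$$1_F(\xi+D)\,g^\ell=\big(1_F(\xi+D/\ell)\,g\big)^\ell.$$
By De Giorgi's theorem, $1_F(\xi+D/\ell)g\to P_{n,\lambda}g$ in $L^2$. Such functions $g$ are dense, so \eqref{E:blow} follows.

On each line $t\mapsto y+tn$, the projection $P_{n,\lambda}$ acts as $e^{-i\lambda t}P_0e^{i\lambda t}$. By the strong continuity of $X$,
$$\ell^{-d}\langle Xw_\xi,w_\xi\rangle\to g(p,\lambda):=\int_{n^\perp}\big\langle X(A'_{n,y},B'_{n,y})\,e^{i\lambda t}w'_{n,y},\ e^{i\lambda t}w'_{n,y}\big\rangle\,dy.$$
The left hand side is uniformly bounded. Lemma~\ref{L:tube}, with $r=R/\ell$, yields
\begin{equation}\label{E:edge}
\frac{\ell^{1-d}}{(2\pi)^d}\int_N\langle Xw_\xi,w_\xi\rangle\,d\xi\to\frac1{(2\pi)^d}\int_{\partial F}\int_{-R}^Rg(p,\lambda)\,d\lambda\,dS(p).
\end{equation}

It remains to let $R\to\infty$. The essential support of $w'$ is bounded, and it is at a positive distance from that of $1_{B'}$. By \eqref{E:streak}, $\|[P_0,\chi]\|_2$ is bounded in terms of the Lipschitz constant and the diameter of the support of $\chi$. So \eqref{E:comm} bounds $\|Kw'_{n,y}\|_2$ and $\|Zw'_{n,y}\|_2$ on almost every line, uniformly in $n$ and $y$. The right hand side of \eqref{E:edge} therefore converges absolutely as $R\to\infty$. By the analog of \eqref{E:frame} on $\R$, its limit is the right hand side of \eqref{E:local}.
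\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

We take $U=A_L$ and $V=B_L$. Let us divide $A_L$ into layers according to the distance from $LB$:
$$Y_1=\{x\in A_L:\dist(x,LB)<1\},\qquad Y_\ell=\{x\in A_L:\ell/2\le\dist(x,LB)<\ell\},$$
where $\ell=2,4,8,\dots$. A nonempty layer has $\ell\le CL$. If $\dist(A,B)>0$, it also has $\ell\ge cL$. Note that $\dist(x,LB)=\dist(x,L\,\partial B)$ for $x\in A_L$.

\medskip

\noindent\underline{\bf Singular values of $K$:} By Lemma~\ref{L:tube}, the layer $Y_\ell$ is covered by $C(L/\ell)^{d-1}$ cubes of side $\ell$. For $\ell\ge2$, we have $K1_{Y_\ell}=1_V\,m_{\ell/2}(D)1_{Y_\ell}$. So Lemma~\ref{L:split} gives
\begin{equation}\label{E:layer}
\fs(K1_{Y_\ell})\le CL^{d-1}.
\end{equation}
For $\ell=1$, the same bound holds because $Y_1$ has at most $CL^{d-1}$ points. Summing over the layers, we get
\begin{equation}\label{E:sK}
\fs(K)\le C\,\omega(L),\qquad\omega(L)=\begin{cases}L^{d-1}\log L&\text{in part a)},\\ L^{d-1}&\text{in part b)}.\end{cases}
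\end{equation}

\medskip

\noindent\underline{\bf The trace for separated regions:} Let $|a|,|b|\le\frac14$ and $\dist(A,B)>0$. Then $w=1_{A_L}$ is a window of scale $L$ and center $0$, and $wXw=X$. Since $\partial A$ and $\partial B$ are Lebesgue null sets, Proposition~\ref{P:local} applies with $A'=A$, $B'=B$, and $w'=1_A$. Together with Proposition~\ref{P:line}~a), it gives
\begin{equation}\label{E:sep}
\frac{\Tr X}{L^{d-1}}\to-\frac\beta{4\pi^2(2\pi)^{d-1}}\int_{\partial F}\int_{n^\perp}\int_{A_{n,y}}\int_{B_{n,y}}\frac{ds\,dt}{(t-s)^2}\,dy\,dS=-\frac{2\beta}{\pi^2}\,\mI.
\end{equation}

\medskip

\noindent\underline{\bf The trace in the general case:} Let $|a|,|b|\le\frac14$, and put
$$\Theta(\ell,L)=L^{1-d}\Tr(1_{Y_\ell}X).$$
Since $1_{Y_\ell}X=(K1_{Y_\ell})^*Z$, the bound \eqref{E:layer} shows that $|\Theta|\le C$ for all layers.

For $2\le\ell\le L$, let $r=\ell/L$, and let $\kappa_r$ be the partition of unity associated with $\partial B$. For $q\in\partial B$, the function
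$$w^q(x)=1_{Y_\ell}(x)\,\kappa_r(x/L,q)^{1/2}$$
is a window of scale $\ell$ and center $Lq$. By \eqref{E:kappa},
\begin{equation}\label{E:Theta}
\Theta(\ell,L)=\int_{\partial B}\ell^{1-d}\Tr(w^qXw^q)\,dS(q).
\end{equation}
The integrand is bounded, by Proposition~\ref{P:local}. Let us compute its limit along any sequence with $\ell\to\infty$ and $\ell/L\to0$.

If $q\notin\partial A$, then $q$ is not in the closure of $A$, and $w^q$ is eventually zero. Almost every $q\in\partial A\cap\partial B$ belongs to both reduced boundaries. At such a point the blow-ups of $A$ and $B$ are disjoint half-spaces, so they are
$$A'=\{x\cdot\nu>0\},\qquad B'=\{x\cdot\nu<0\}.$$
The rescalings of $1_{A_L}$ and $1_{B_L}$ differ from the indicators of $(A-q)/r$ and $(B-q)/r$ only within distance $\sqrt d/\ell$ of the boundaries of these sets. By \eqref{E:dist}, they converge in $L^2_{\rm loc}$ to $1_{A'}$ and $1_{B'}$. Likewise, the rescaling of $w^q$ converges to $w'$, where
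$$w'(x)^2=\kappa^q(x)\,1_{\{1/2\le x\cdot\nu<1\}}.$$

If $n\cdot\nu=0$, every line in the direction $n$ misses $A'$ or $B'$, and the model operator vanishes. Otherwise, the line is cut into two half-lines at a point $t_0$, and $|t-t_0|=|x\cdot\nu|/|n\cdot\nu|$ at $x=y+tn$. In both cases, Proposition~\ref{P:line}~b) and \eqref{E:kappap} give
\begin{align*}
\int_{n^\perp}\Tr\big(w'_{n,y}X(A'_{n,y},B'_{n,y})w'_{n,y}\big)\,dy&=-\frac{\beta\,|n\cdot\nu|}{4\pi^2}\int\frac{w'(x)^2}{x\cdot\nu}\,dx\\
&=-\frac{\beta\,|n\cdot\nu|}{4\pi^2}\,\log2.
\end{align*}
By Proposition~\ref{P:local} and dominated convergence in \eqref{E:Theta},
$$\Theta(\ell,L)\to-\frac{2\beta}{\pi^2}\,\mJ\log2\qquad\text{whenever }\ell\to\infty\text{ and }\ell/L\to0.$$
There are $\log L/\log2+O(1)$ dyadic values of $\ell$ between $1$ and $CL$. For each $\epsilon>0$, all but a bounded number of them give a value of $\Theta$ within $\epsilon$ of this limit. Since $\Theta$ is bounded, we conclude that
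\begin{equation}\label{E:adj}
\frac{\Tr X}{L^{d-1}\log L}\to-\frac{2\beta}{\pi^2}\,\mJ.
\end{equation}

\medskip

\noindent\underline{\bf Continuation to the imaginary axis:} Let $\mathcal K=\mJ$ in part a), and $\mathcal K=\mI$ in part b). By Proposition~\ref{P:PT}~c) and \eqref{E:sK}, the functions $\omega(L)^{-1}\log|\Delta|$ are harmonic and locally uniformly bounded on the connected open set $\bH\times\bH\subset\R^4$. They form a normal family. By \eqref{E:DX}, \eqref{E:sep}, and \eqref{E:adj},
\begin{equation}\label{E:limit}
\frac{\log|\Delta(z_1,z_2)|}{\omega(L)}\to-\frac{2\mathcal K}{\pi^2}\,\re\big(\log z_1\log z_2\big)
\end{equation}
in a neighborhood of $(1,1)$. The right hand side and every subsequential limit of the left hand side are real analytic on $\bH\times\bH$. Hence \eqref{E:limit} holds on all of $\bH\times\bH$.

\medskip

\noindent\underline{\bf Integration in $\theta$:} For $z_1=i\tan\frac\theta2$ and $z_2=i\cot\frac\theta2$, we have
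$$-\log z_1\log z_2=\frac{\pi^2}4+\Big(\log\tan\frac\theta2\Big)^2.$$
Proposition~\ref{P:PT}~b) and \eqref{E:sK} allow us to use dominated convergence in \eqref{E:formula}. Since $\frac1\pi\int_0^\pi(\log\tan\frac\theta2)^2\,d\theta=\frac{\pi^2}4$, we obtain
$$\frac{\mE_L^f}{\omega(L)}\to\frac{2\mathcal K}{\pi^2}\Big(\frac{\pi^2}4+\frac{\pi^2}4\Big)=\mathcal K.$$
By Proposition~\ref{P:PT}~a), $\mE_L/\omega(L)$ has the same limit whenever $\omega(L)\to\infty$. This is the case in part a), and in part b) for $d\ge2$. Theorem~\ref{T:Main} is proved.

\end{document}
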